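\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathfrak{L}^{2,p}}
\newcommand{\FF}{L^\infty_t\mathfrak{L}^{2,p}_x}
\newcommand{\GG}{\mathfrak{G}^p}

\begin{document}

\title[Strichartz estimates with moving weights]
{Endpoint Strichartz estimates with moving Fefferman--Phong weights and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the endpoint theorem of Keel and Tao, a free Schr\"odinger wave is square integrable against every weight in $L_t^\infty L_x^{n/2}$. We answer the question of whether $L^{n/2}$ can be enlarged here to a Fefferman--Phong class $\FP$ with $p<n/2$, when nothing is assumed about the way the weight moves. We prove
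$$\|e^{it\Delta}f\|_{L^2_{x,t}(w)}\leq C\sup_t\|w(\cdot,t)\|_{\FP}^{1/2}\|f\|_{L^2},\qquad n\geq3,\quad p>\frac{n-1}2+\frac1n,$$
and its inhomogeneous counterpart, although the corresponding dispersive estimate is false for every $p<n/2$. The same proof shows, in all dimensions, that a testing condition over wave packets with a power bump below the Strichartz exponent implies these estimates without loss. For weights of inverse-square type we find the optimal bump, up to the endpoint. As applications we obtain well-posedness and scattering for Schr\"odinger equations with small Fefferman--Phong potentials that are merely measurable in time, and for mass-critical Hartree equations with Fefferman--Phong interactions.
\end{abstract}

\maketitle

\section{Introduction}

Weighted $L^2$ estimates give a direct way to solve the Schr\"odinger equation
\begin{equation}\label{eq}
i\partial_tu+\Delta u=V(x,t)u+F(x,t),\qquad u(\cdot,0)=f,
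\end{equation}
when the potential is rough. If the estimates
\begin{equation}\label{H}
\|e^{it\Delta}f\|_{L^2(w)}\leq C\|w\|^{1/2}\|f\|_{L^2}
\end{equation}
and
\begin{equation}\label{I}
\bigg\|\int_0^te^{i(t-s)\Delta}F(\cdot,s)\,ds\bigg\|_{L^2(w)}\leq C\|w\|\,\|F\|_{L^2(w^{-1})}
\end{equation}
hold for some norm $\|w\|$ on weights $w\geq0$, then \eqref{eq} is solved by a Neumann series whenever $|V|$ is small in that norm. Here $L^2(w)=L^2(\R^{n+1},w\,dxdt)$.

Our purpose is to prove \eqref{H} and \eqref{I} for norms of Fefferman--Phong type that allow the weight to move freely. Recall that the Fefferman--Phong class $\FP(\R^n)$, $1\leq p\leq n/2$, is the Morrey--Campanato class with norm
$$\|W\|_{\FP}=\sup_{x,r}\,r^2\bigg(\frac1{r^n}\int_{B(x,r)}|W|^p\bigg)^{1/p}.$$
It equals $L^{n/2}$ for $p=n/2$ and grows as $p$ decreases. For $p<n/2$ it contains $L^{n/2,\infty}$ strictly. For $p>1$ its norm controls the best constant in $\int|W||\phi|^2\leq C\int|\nabla\phi|^2$, and the norm with $p=1$ is controlled by that constant \cite{F}.

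\subsection{Weighted Strichartz estimates}

Two kinds of results are classical for $n\geq3$. The first rests on the resolvent estimates of Chanillo and Sawyer \cite{CS} and Chiarenza and Ruiz \cite{CR}. From these, Ruiz and Vega \cite{RV} obtained \eqref{H} and \eqref{I} with
$$\|w\|=\big\|\sup_tw(\cdot,t)\big\|_{\FP},\qquad p>\frac{n-1}2$$
(see also \cite{B2}). The supremum is inside the norm, so the singularities of $w$ must essentially stay where they are. Even $|x-te_1|^{-2}$ is excluded.

The second is the endpoint theorem of Keel and Tao \cite{KT}. By duality it is the same as \eqref{H} and \eqref{I} with
$$\|w\|=\sup_t\|w(\cdot,t)\|_{L^{n/2}},$$
and $L^{n/2}$ may be replaced by $L^{n/2,\infty}$. Now the weight may move in any way, but one is confined to the Lebesgue and Lorentz scales. See \cite{Y,DPV,RS} for the resulting theory of \eqref{eq} and for related results.

This leaves the question of whether one can have both, that is, whether the estimates hold with
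$$\|w\|_{\FF}=\operatorname*{ess\,sup}_t\|w(\cdot,t)\|_{\FP}$$
for some $p<n/2$. To our knowledge this has not been known for any such $p$ in any dimension. The resolvent method is unavailable, because it takes a Fourier transform in $t$. The argument of Keel and Tao is unavailable too, because the dispersive estimate it would need is false (Proposition \ref{neg}(iii)). The answer is nevertheless positive.

\begin{thm}\label{thm1}
Let $n\geq3$ and $\frac{n-1}2+\frac1n<p\leq\frac n2$. Then \eqref{H} and \eqref{I} hold with $\|w\|=\|w\|_{\FF}$.
\end{thm}

\begin{rem}
For $n=3$ the range is $\frac43<p\leq\frac32$. A typical weight covered by the theorem is
$$w(x,t)=|x-y(t)|^{-2}\,\Omega_t\Big(\frac{x-y(t)}{|x-y(t)|}\Big),\qquad\sup_t\|\Omega_t\|_{L^p(S^{n-1})}<\infty,\quad p<\frac n2,$$
with arbitrary measurable dependence on $t$. It belongs to $L^{n/2,\infty}$ at time $t$ only if $\Omega_t\in L^{n/2}(S^{n-1})$.
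\end{rem}

One may also average in time. Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{B3} and Koh and Seo \cite{KS} studied the parabolic Morrey--Campanato classes, in which $w^p$ is averaged over upright cylinders of radius $r$ and height $r^2$. They obtained estimates for data in $\dot H^s$ with $s>0$. For $L^2$ data, Koh and Seo showed that \eqref{H} fails for every $p<\frac{n+2}2$, so that nothing is gained over the original estimate of Strichartz \cite{S}. Their counterexample is a weight that travels with a fast wave packet. This suggests admitting the slanted cylinders
$$Z=\{(x,t):|t-t_0|<r^2,\ |x-x_0-(t-t_0)v|<r\},\qquad v\in\R^n,$$
and defining, for $1\leq p\leq\frac{n+2}2$,
$$\|w\|_{\GG}=\sup_Z\,r^2\bigg(\frac1{r^{n+2}}\int_Zw^p\,dxdt\bigg)^{1/p}.$$
Testing on Gaussian wave packets shows that $\|w\|_{\mathfrak G^1}$ is controlled by the best constant in $\|e^{it\Delta}f\|^2_{L^2(w)}\leq C\|f\|_{L^2}^2$. The next result is therefore an analogue of the Fefferman--Phong theorem for the Schr\"odinger flow.

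\begin{thm}\label{thm2}
Let $n\geq1$ and $\frac{n+1}2+\frac1{n+2}<p\leq\frac{n+2}2$. Then \eqref{H} and \eqref{I} hold with $\|w\|=\|w\|_{\GG}$.
\end{thm}

\begin{rem}
The closest earlier result known to us is due to Carbery, Iliopoulou and Wang \cite{CIW}. For frequencies $|\xi|\leq1$ and a space-time ball of radius $R$, they bound the best constant by $C_\varepsilon R^\varepsilon\sup_T\|w\|_{L^{(n+2)/2}(T)}$, where $T$ runs over tubes of radius $R^{1/2}$ and length $R$. See \cite{DZ} for related estimates with fractal weights, and \cite{K,Sc} for recent weighted decoupling inequalities. Theorem \ref{thm2} tests at all scales, but it uses an exponent below $\frac{n+2}2$, holds for all times and frequencies, and has no loss. These last two features are what the application to \eqref{eq} requires.
\end{rem}

The range of $p$ improves considerably when the weight spreads out on the scale suggested by its size. We call $w$ \emph{thick}, with constant $c_0>0$, if whenever $0<w(x,t)<\infty$ there is a ball containing $x$, of radius at least $c_0w(x,t)^{-1/2}$, on which $w(\cdot,t)\geq c_0w(x,t)$. The model case is $w=\operatorname{dist}(x,\Sigma_t)^{-2}$ for arbitrary closed sets $\Sigma_t$.

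\begin{thm}\label{thm3}
Let $w$ be thick, and assume either
\begin{itemize}
\item[(i)] $n\geq3$, $\frac{n+2}4<p\leq\frac n2$ and $\|w\|_{\FF}\leq1$, or
\item[(ii)] $n\geq1$, $\frac{n+4}4<p\leq\frac{n+2}2$ and $\|w\|_{\GG}\leq1$.
\end{itemize}
Then \eqref{H} and \eqref{I} hold with $\|w\|$ replaced by $1$ and $C=C(n,p,c_0)$.
\end{thm}

Unlike in the elliptic theory, $p$ cannot in general be taken close to $1$.

\begin{prop}\label{neg}
\begin{itemize}
\item[(i)] If $1\leq p<\frac n4$, then \eqref{H} fails for $\FF$.
\item[(ii)] If $1\leq p<\frac{n+4}4$, then \eqref{H} fails for $\GG$.
\item[(iii)] If $1\leq p<\frac n2$, there is no $C$ such that
$\|W^{1/2}e^{it\Delta}W^{1/2}\|_{L^2\to L^2}\leq C|t|^{-1}\|W\|_{\FP}$ for all $W\geq0$ and $t\neq0$.
\end{itemize}
In (i) and (ii) the failure occurs among thick weights of bounded norm with a fixed constant $c_0$.
\end{prop}

\begin{rem}
Thus Theorem \ref{thm3}(ii) is sharp in every dimension, apart from the value $p=\frac{n+4}4$. We do not determine the optimal exponents in Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}(i). For weights that do not move, the range in Theorem \ref{thm1} falls short of that in \cite{RV} by $1/n$.
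\end{rem}

\subsection{Applications}

In Section \ref{sec5} we show that \eqref{eq} is globally well-posed in $L^2$, with Strichartz estimates and scattering, when $V$ is small in any of the above classes. No regularity in $t$ is needed. Moving potentials also arise in the Hartree equation
\begin{equation}\label{har}
i\partial_tu+\Delta u=(W*|u|^2)u,\qquad u(\cdot,0)=f.
\end{equation}
If $W\in\FP$ and $u\in L^\infty_tL^2_x$, then $W*|u|^2$ lies in $\FF$. Theorem \ref{thm1} then gives scattering for small $L^2$ data. This is well known for $W=\pm|x|^{-2}$ (see \cite{MXZ}), and the usual proof extends to $W\in L^{n/2,\infty}$.

\subsection{Main ideas}

We follow the scheme of Koh and Seo \cite{KS}. They first localize in frequency inside the weighted space. They then apply the $TT^*$ argument, split it dyadically in $|t-s|$, and estimate each piece by the dispersive bound and the mass of the weight in boxes. At unit frequency this gives the bound $2^{j(\frac d{2p}-1)}$ for $|t-s|\sim2^j$, where $d=n$ for $\FF$ and $d=n+2$ for $\GG$. It grows as soon as $p<d/2$. We modify both steps.

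\smallskip
\noindent\textit{Frequency localization adapted to the height of the weight.}
Both of our classes are Galilean invariant, so we use cubes in frequency space instead of Littlewood--Paley annuli. On a unit time interval we show that the part of $w$ of height $2^k$ hardly sees the interference between different cubes of side $2^{ak}$. For thick weights one can take $a=1/2$, after replacing the weight by a majorant with the same mass bounds, much as \cite{KS} replaces it by a maximal function. For general weights we use the Whitney decomposition of \cite{TVV} and bilinear restriction estimates, in the way they were applied to fractal measures by Erdo\u gan \cite{E}. This costs a larger $a$.

\smallskip
\noindent\textit{A dispersive bound with two scales.}
Different heights of $w$ are now localized to cubes of different sizes. Schur's test shows that the dispersive bound for such a pair involves the mass of each weight only in tubes whose radius is the frequency scale of the other. This gives a geometric gain in both heights. The pieces are then summed as in \cite{KT}.

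\medskip
Section \ref{sec2} contains preliminary lemmas. In Section \ref{sec3} we reduce the three theorems to a time-localized estimate, which is proved in Section \ref{sec4}. The applications are in Section \ref{sec5}, and Proposition \ref{neg} is proved in Section \ref{sec6}.

We write $X\lesssim Y$ for $X\leq CY$, where $C$ may depend on $n$, $p$, $c_0$ and fixed auxiliary exponents. We put $k_+=\max\{k,0\}$. The statement $F\in L^2(w^{-1})$ includes that $F=0$ where $w=0$.

\section{Preliminaries}\label{sec2}

\subsection{The two classes}

We treat the two classes together. In \emph{Case A} we put $\|w\|=\|w\|_{\FF}$ and $d=n$. In \emph{Case B} we put $\|w\|=\|w\|_{\GG}$ and $d=n+2$. In both cases let
$$\beta=d-2p\geq0.$$
The hypothesis on $p$ in Theorems \ref{thm1} and \ref{thm2} is then $\beta<1-\frac2d$, and in Theorem \ref{thm3} it is $\beta<\frac{d-2}2$. In particular $p>1$.

The norm and the thickness constant are unchanged by translations and by
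$$w\mapsto\lambda^2w(\lambda x,\lambda^2t),\qquad w\mapsto w(x+tv,t).$$
So is the norm of the operator $f\mapsto w^{1/2}e^{it\Delta}f$.

By a \emph{tube of radius $r$} we mean a set $\{(x,t):0\leq t\leq4,\ |x-x_0-tv|<r\}$, with $x_0$ and $v$ arbitrary. In both cases, $\|w\|\leq1$ implies
\begin{equation}\label{tube}
\int_Tw^p\lesssim r^\beta\quad\text{for every tube $T$ of radius $r\geq1$.}
\end{equation}
We say that a weight $m$ supported in $\R^n\times[0,4]$ has \emph{mass $\mu$} if $\int_Tm\leq\mu r^\beta$ for all such tubes. Summing over dyadic radii, we then have
\begin{equation}\label{tail}
\iint m(x,t)\Big(1+\frac{|x-x_0-tv|}N\Big)^{-L}dxdt\lesssim\mu N^\beta,\qquad N\geq1,\quad L>\beta.
\end{equation}

\subsection{Estimates for frequency-localized waves}

The main external input is the bilinear restriction theorem for the paraboloid.

\begin{lem}\label{bil}
Suppose that $\widehat f$ and $\widehat g$ are supported in two cubes in $\{|\xi|\leq C_0M\}$ at distance at least $M$ from each other. Assume either that $n\geq2$, $1<q,r\leq2$ and $\frac2q+\frac{n+1}r<n+1$, or that $n=1$ and $q=r\geq2$. Then
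$$\|e^{it\Delta}f\,e^{it\Delta}g\|_{L^q_tL^r_x}\lesssim M^{n-\frac2q-\frac nr}\|f\|_{L^2}\|g\|_{L^2}.$$
\end{lem}

By scaling one may take $M=1$. For $n\geq2$, the case $q=r$ is due to Tao \cite{T}, and the mixed norms are due to Lee and Vargas \cite{LV}; see also Candy \cite{C}. For $n=1$, the case $q=r=2$ follows from Plancherel's theorem, and one interpolates with the trivial $L^\infty$ bound.

\begin{lem}\label{ker}
Let $N\geq1$, and let $\phi$ be supported in $\{|\xi-\xi_0|\leq C_0N\}$ with $|\partial^\alpha\phi|\leq C_\alpha N^{-|\alpha|}$. Let $K_t$ be the kernel of $e^{it\Delta}\phi(D)$. Then for every $L$,
\begin{align}
|K_t(z)|&\lesssim N^n(N|z-2t\xi_0|)^{-L}&&\text{if }|t|\leq4,\ |z-2t\xi_0|\geq16C_0N,\label{k1}\\
|K_t(z)|&\lesssim(1+|z-2t\xi_0|/N)^{-L}&&\text{if }1\leq|t|\leq4.\label{k2}
\end{align}
\end{lem}

\begin{proof}
In \eqref{k1}, the gradient $z-2t\xi$ of the phase has size at least $\frac12|z-2t\xi_0|$ on the support of $\phi$, and we integrate by parts. Estimate \eqref{k2} follows from \eqref{k1} and the dispersive bound $|K_t|\lesssim|t|^{-n/2}\|\check\phi\|_{L^1}$.
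\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec3}

Let $w$ satisfy the hypotheses of one of the theorems. By homogeneity we may assume $\|w\|\leq1$. Let $S\subset\R^{n+1}$ be a measurable set on which both $w$ and $|t|$ are bounded, and define
$$Af=\chi_Sw^{1/2}e^{it\Delta}f,\qquad\Lambda=\|A\|_{L^2(\R^n)\to L^2(\R^{n+1})}.$$
Then $\Lambda<\infty$. For $k\in\Z$ and a time interval $I$, put
$$E_k=\{2^{k-1}<w\leq2^k\},\qquad A_{k,I}=\chi_{E_k}\chi_I(t)A.$$
The following estimate will be proved in the next section.

\begin{prop}\label{loc}
There is $\varepsilon>0$ such that, for all intervals $I,J\subset[0,4]$ at distance at least $1$ and all $k,l\in\Z$,
$$\|A_{k,I}A_{l,J}^*\|\lesssim(1+\Lambda)2^{-\varepsilon(|k|+|l|)}.$$
Neither $\varepsilon$ nor the implicit constant depends on $w$ or $S$.
\end{prop}

Assuming this, consider the retarded operator
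$$RF(\cdot,t)=(\chi_Sw^{1/2})(\cdot,t)\int_{-\infty}^te^{i(t-s)\Delta}(\chi_Sw^{1/2}F)(\cdot,s)\,ds.$$
Up to a null set, $\{(t,s):s<t\}$ is the disjoint union of the squares $I\times J$, where $I$ and $J$ are nonadjacent dyadic intervals of equal length with adjacent parents, and $J$ lies to the left of $I$. Each interval occurs in at most two such pairs on either side.

If $|I|=|J|=2^{-j}$, we replace $w$ by $2^{-j}w(2^{-j/2}x,t_0+2^{-j}t)$ with a suitable $t_0$. This turns $I$ and $J$ into intervals as in Proposition \ref{loc}, turns the level $k$ into $k-j$, and preserves $\Lambda$. Hence
$$\|A_{k,I}A_{l,J}^*\|\lesssim(1+\Lambda)2^{-\varepsilon(|k-j|+|l-j|)}.$$
Let $F_l=\chi_{E_l}F$ and $G_k=\chi_{E_k}G$. For each $j$ we apply the Cauchy--Schwarz inequality to the sum over the pairs $(I,J)$. This gives
\begin{align*}
|\langle RF,G\rangle|&\lesssim(1+\Lambda)\sum_{j,k,l}2^{-\varepsilon(|k-j|+|l-j|)}\|F_l\|_{L^2}\|G_k\|_{L^2}\\
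&\lesssim(1+\Lambda)\sum_{k,l}(1+|k-l|)2^{-\varepsilon|k-l|}\|F_l\|_{L^2}\|G_k\|_{L^2}\\
&\lesssim(1+\Lambda)\|F\|_{L^2}\|G\|_{L^2}.
\end{align*}
Since $AA^*=R+R^*$, we get $\Lambda^2\lesssim1+\Lambda$. As $\Lambda$ is finite, it follows that
\begin{equation}\label{unif}
\Lambda\lesssim1\quad\text{and}\quad\|R\|=\|R^*\|\lesssim1,
\end{equation}
uniformly in $S$.

Now take $S=S_\nu=\{w\leq\nu,\ |t|\leq\nu\}$ and let $\nu\to\infty$. Monotone convergence gives \eqref{H}. By duality, for $F\in L^2(w^{-1})$ the integral
$$DF(t)=\int_0^te^{i(t-s)\Delta}F(\cdot,s)\,ds$$
is well defined in the weak sense, and
\begin{equation}\label{dual}
\bigg\|\int_{t_1}^{t_2}e^{-is\Delta}F(\cdot,s)\,ds\bigg\|_{L^2}\lesssim\|\chi_{[t_1,t_2]}F\|_{L^2(w^{-1})}.
\end{equation}
In particular $DF\in C(\R;L^2)$, and $D(\chi_{S_\nu}F)\to DF$ in $L^\infty_tL^2_x$. Using $R$ for $t>0$ and $R^*$ for $t<0$, we obtain from \eqref{unif} that
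$$\|D(\chi_{S_\nu}F)\|_{L^2(\chi_{S_{\nu'}}w)}\lesssim\|F\|_{L^2(w^{-1})},\qquad\nu\geq\nu'.$$
Letting first $\nu\to\infty$ and then $\nu'\to\infty$ gives \eqref{I}. This proves the theorems.

\section{Proof of Proposition \ref{loc}}\label{sec4}

Fix a real function $\psi\in C_c^\infty((-1,1)^n)$ with $\sum_{\tau\in\Z^n}\psi(\cdot-\tau)=1$. For $N\geq1$ let
$$Q^N_\tau=\psi(D/N-\tau),\qquad\tau\in\Z^n,$$
where in this section $D=-i\nabla$. To a weight $m$ we attach the operator
$$B_{m,N}f=\big(m^{1/2}e^{it\Delta}Q_\tau^Nf\big)_{\tau\in\Z^n},$$
which takes values in $L^2(\R^{n+1};\ell^2)$.

\subsection{Frequency localization}

We begin with general weights.

\begin{lem}\label{sq}
Let $\beta<1$ and $a>a_0:=\frac{1+\beta}{2(1-\beta)}$. There is $\varepsilon_1>0$ with the following property. If $m$ is supported in $\R^n\times[0,4]$, $\|m\|\leq1$, $m\leq H$ with $H\geq1$, and $N\geq H^a$, then
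$$\|e^{it\Delta}f\|_{L^2(m)}\lesssim\|B_{m,N}f\|+(H^a/N)^{\varepsilon_1}\|f\|_{L^2}.$$
\end{lem}

\begin{proof}
\textit{Step 1: Two separated cubes.}
Let $M\geq H^a$. Suppose that $\widehat f$ and $\widehat g$ are supported in axis-parallel cubes of side $2M$ whose centers are at $\ell^\infty$ distance between $5M$ and $9M$. Put $u=e^{it\Delta}f$ and $v=e^{it\Delta}g$. We claim that, for some $\varepsilon_1>0$,
\begin{equation}\label{sep}
\iint m|u||v|\lesssim(H^a/M)^{2\varepsilon_1}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
By Galilean invariance we may assume that the first cube is centered at the origin. Normalize $\|f\|_{L^2}=\|g\|_{L^2}=1$.

Choose smooth multipliers $P$ and $P'$, adapted to the concentric cubes of side $3M$, with $Pf=f$ and $P'g=g$. Tile $\R^n$ by cubes $q$ of side $M$. Let $q^*$ be a large fixed dilate of $q$, and put
$$f_q=P(\chi_{q^*}f),\quad g_q=P'(\chi_{q^*}g),\quad u_q=e^{it\Delta}f_q,\quad v_q=e^{it\Delta}g_q.$$
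Then $\sum_q\|f_q\|_{L^2}^2+\sum_q\|g_q\|_{L^2}^2\lesssim1$. By \eqref{k1} with $L=n+1$ and Young's inequality, the functions $\sum_q\chi_q(u-u_q)$ and $\sum_q\chi_q(v-v_q)$ are $O(M^{-2})$ in $L^2_x$ for each $t\in[0,4]$. Therefore
\begin{equation}\label{cubes}
\iint m|u||v|\lesssim\sum_q\iint_{q\times[0,4]}m|u_qv_q|+HM^{-2}.
\end{equation}

Let $s=\frac{d+1}2$, so that $s-p=\frac{1+\beta}2$. We show that, for every $\eta>0$,
\begin{equation}\label{one}
\iint_{q\times[0,4]}m|u_qv_q|\lesssim M^\eta\big(H^{s-p}M^{\beta-1}\big)^{1/s}\|f_q\|_{L^2}\|g_q\|_{L^2}.
\end{equation}

In Case A we have $\int_qm(x,t)^sdx\lesssim H^{s-p}M^\beta$ for almost every $t$. We apply H\"older's inequality and Lemma \ref{bil}, with spatial exponent $s'=\frac{n+1}{n-1}\leq2$ and time exponent slightly greater than $1$. As the time exponent tends to $1$, the power of $M$ in that lemma tends to $n-2-n/s'=-1/s$. This gives \eqref{one}.

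In Case B take $\sigma\in(p,s)$ close to $s=\frac{n+3}2$. By \eqref{tube} and $H\geq1$,
$$\|m\|_{L^\sigma(q\times[0,4])}\lesssim H^{1-p/\sigma}M^{\beta/\sigma}\leq H^{1-p/s}M^{\beta/\sigma}.$$
Lemma \ref{bil} applies with both exponents equal to $\sigma'>\frac{n+3}{n+1}$. The power of $M$ it gives is $(n+2-2\sigma)/\sigma$, which tends to $-1/s$ as $\sigma\to s$. So \eqref{one} follows again.

Write $M=H^aY$ with $Y\geq1$, and let $\kappa=(1-\beta)/s>0$. The constant in \eqref{one} equals
$$M^\eta(H^{a_0}/M)^\kappa=H^{a\eta-(a-a_0)\kappa}Y^{\eta-\kappa},$$
which is at most $Y^{-\kappa/2}$ when $\eta$ is small. Also $HM^{-2}\leq Y^{-2}$, because $a\geq1/2$. Summing in \eqref{cubes} by the Cauchy--Schwarz inequality proves \eqref{sep} with $\varepsilon_1=\kappa/4$.

\smallskip
\textit{Step 2: Summation.}
By density we may assume that $\widehat f$ has compact support. With $u_\tau=e^{it\Delta}Q^N_\tau f$ we have
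$$\|e^{it\Delta}f\|_{L^2(m)}^2=\sum_{\tau,\tau'}\iint m\,u_\tau\overline{u_{\tau'}}.$$
The pairs with $|\tau-\tau'|_\infty<5$ contribute $O(\|B_{m,N}f\|^2)$.

For $j\geq0$, partition $\Z^n$ into dyadic blocks of side $2^j$. Call two blocks of the same size \emph{related} if their centers are at $\ell^\infty$ distance at least $5$ side lengths, while this fails for their parents. The distance is then at most $9$ side lengths. Each remaining pair $(\tau,\tau')$ lies in $\omega\times\omega'$ for exactly one pair of related blocks, and each block is related to $O(1)$ others.

For a block $\omega$ of side $2^j$ put $f_\omega=\sum_{\tau\in\omega}Q_\tau^Nf$. For fixed $j$ we have $\sum_\omega\|f_\omega\|_{L^2}^2\lesssim\|f\|_{L^2}^2$. If $\omega$ and $\omega'$ are related, Step 1 applies to $f_\omega$ and $f_{\omega'}$ with $M=2^jN$. The remaining pairs therefore contribute at most
$$C\sum_{j\geq0}\Big(\frac{H^a}{2^jN}\Big)^{2\varepsilon_1}\|f\|_{L^2}^2\lesssim\Big(\frac{H^a}N\Big)^{2\varepsilon_1}\|f\|_{L^2}^2.\qedhere$$
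\end{proof}

For thick weights, orthogonality is enough.

\begin{lem}\label{thick}
Let $w$ be thick with $\|w\|\leq1$, let $k\in\Z$, and let $I\subset[0,4]$. There is a weight $m$, supported in $\R^n\times I$ and of mass $O(2^{-k(p-1)})$, such that
$$\|A_{k,I}f\|_{L^2}\lesssim\|B_{m,N}f\|\qquad\text{for all }N\geq2^{k_+/2}.$$
\end{lem}

\begin{proof}
Take a Schwartz function $\varphi>0$ whose Fourier transform is supported in the unit ball. For instance, one may convolve a Gaussian with the squared modulus of a suitable band-limited function. Put $\varphi_k=2^{kn/2}\varphi(2^{k/2}\cdot)$ and $\widetilde E=\{w\geq c_02^{k-1}\}$, and define
$$m=2^k\chi_I(t)\,\big(\chi_{\widetilde E}*_x\varphi_k\big).$$
If $(x,t)\in E_k$, thickness shows that the slice of $\widetilde E$ at time $t$ fills a fixed fraction of $B(x,2^{-k/2})$. Hence $\chi_{E_k}\chi_Iw\lesssim m$.

By \eqref{tube} and Chebyshev's inequality, $|\widetilde E\cap T|\lesssim2^{-kp}r^\beta$ for every tube $T$ of radius $r\geq1$. Translates of tubes are tubes, so $m$ has mass $O(2^{-k(p-1)})$.

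Finally, $m(\cdot,t)$ has Fourier support in $\{|\xi|\leq N\}$. So, with $u_\tau$ as above, $\int m\,u_\tau\overline{u_{\tau'}}\,dx=0$ unless $|\tau-\tau'|_\infty\leq3$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The dispersive bound with two scales}

\begin{lem}\label{two}
Let $I,J\subset[0,4]$ be at distance at least $1$. Let $m_1$ and $m_2$ be supported in $\R^n\times I$ and $\R^n\times J$, with masses $\mu_1$ and $\mu_2$. If $N_1\geq N_2\geq1$, then
$$\|B_{m_1,N_1}B_{m_2,N_2}^*\|^2\lesssim\mu_1\mu_2(N_1N_2)^\beta.$$
\end{lem}

\begin{proof}
The operator acts from functions of $(y,s,\sigma)$ to functions of $(x,t,\tau)$, with $\sigma,\tau\in\Z^n$. Its kernel is
$$m_1(x,t)^{1/2}K^{\tau\sigma}_{t-s}(x-y)\,m_2(y,s)^{1/2},$$
where $K_t^{\tau\sigma}$ is the kernel of $e^{it\Delta}Q_\tau^{N_1}Q_\sigma^{N_2}$. By the Cauchy--Schwarz inequality, the square of its norm is at most $S_1S_2$, where
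\begin{align*}
S_1&=\sup_{y,\,s\in J,\,\sigma}\ \sum_\tau\iint|K^{\tau\sigma}_{t-s}(x-y)|\,m_1(x,t)\,dxdt,\\
S_2&=\sup_{x,\,t\in I,\,\tau}\ \sum_\sigma\iint|K^{\tau\sigma}_{t-s}(x-y)|\,m_2(y,s)\,dyds.
\end{align*}
We have $K^{\tau\sigma}=0$ unless $|N_2\sigma-N_1\tau|\lesssim N_1$. For $1\leq|t|\leq4$, \eqref{k2} gives
$$|K_t^{\tau\sigma}(z)|\lesssim\big(1+|z-2tN_2\sigma|/N_2\big)^{-L}.$$
For fixed $\sigma$ only $O(1)$ values of $\tau$ occur. So \eqref{tail} yields $S_1\lesssim\mu_1N_2^\beta$.

For fixed $\tau$ and $t$, the relevant points $2tN_2\sigma$ are $N_2$-separated and lie within $O(N_1)$ of $2tN_1\tau$. Hence, for $L>n$,
$$\sum_\sigma|K_t^{\tau\sigma}(z)|\lesssim\big(1+|z-2tN_1\tau|/N_1\big)^{n-L}.$$
Taking $L$ large and using \eqref{tail} again, we get $S_2\lesssim\mu_2N_1^\beta$.
\end{proof}

\subsection{Conclusion}

Note that $p-1=\frac{d-2-\beta}2$. In Theorems \ref{thm1} and \ref{thm2}, the hypothesis $\beta<1-\frac2d$ is equivalent to
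$$\beta(1+\beta)<(1-\beta)(d-2-\beta),$$
that is, to $a_0\beta<p-1$. We fix $a>a_0$ with $a\beta<p-1$. In Theorem \ref{thm3} we take $a=\frac12$, and the hypothesis $\beta<\frac{d-2}2$ again says that $a\beta<p-1$. In all cases, then,
$$\theta:=p-1-a\beta>0.$$
Choose $\delta\in(0,1)$ so small that $(p-1+2\beta)\delta\leq\theta/2$.

By taking adjoints we may assume $k\geq l$. Let $h=\max\{|k|,|l|\}$. If $l\leq-\delta h$, conservation of the $L^2$ norm gives $\|A_{l,J}\|\leq2\cdot2^{l/2}$. Then
$$\|A_{k,I}A_{l,J}^*\|\lesssim\Lambda2^{-\delta h/2},$$
which suffices.

Otherwise $h=k>0$ and $-\delta k<l\leq k$. Put
$$N_1=2^{ak+\delta k},\qquad N_2=2^{al_++\delta k}.$$
We claim that there are weights $m_1$ and $m_2$, supported over $I$ and $J$ and of masses $O(2^{-k(p-1)})$ and $O(2^{-l(p-1)})$, such that the operators $B_i=B_{m_i,N_i}$ satisfy
\begin{equation}\label{dom}
\|A_{k,I}f\|\lesssim\|B_1f\|+\gamma\|f\|,\qquad\|A_{l,J}f\|\lesssim\|B_2f\|+\gamma\|f\|.
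\end{equation}
Here either $\gamma=0$, or $\gamma=2^{-\varepsilon_1\delta k}$ and $\|B_1\|\lesssim\Lambda$.

In the setting of Theorem \ref{thm3}, this is Lemma \ref{thick}, with $\gamma=0$. In the other two theorems take
$$m_1=\chi_S\chi_{E_k}\chi_Iw,\qquad m_2=\chi_S\chi_{E_l}\chi_Jw.$$
The mass bounds follow from \eqref{tube}, since $w\lesssim2^{-k(p-1)}w^p$ on $E_k$. Lemma \ref{sq}, with $H=2^k$ and $H=2^{l_+}$ respectively, gives \eqref{dom}. Moreover $\|B_1f\|^2\leq\Lambda^2\sum_\tau\|Q_\tau^{N_1}f\|^2\lesssim\Lambda^2\|f\|^2$. This proves the claim.

We now use the first inequality in \eqref{dom}, take adjoints, and use the second:
\begin{align*}
\|A_{k,I}A_{l,J}^*\|&\lesssim\|B_1A_{l,J}^*\|+\gamma\Lambda=\|A_{l,J}B_1^*\|+\gamma\Lambda\\
&\lesssim\|B_2B_1^*\|+\gamma\|B_1\|+\gamma\Lambda\lesssim\|B_1B_2^*\|+\gamma\Lambda.
\end{align*}
By Lemma \ref{two} and $l\geq l_+-\delta k$,
$$\|B_1B_2^*\|^2\lesssim2^{-(k+l)(p-1)}2^{a\beta(k+l_+)+2\beta\delta k}\leq2^{-\theta(k+l_+)+(p-1+2\beta)\delta k}\leq2^{-\theta k/2}.$$
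Since $|k|+|l|\leq2h$, Proposition \ref{loc} follows. \qed

\section{Applications to well-posedness}\label{sec5}

As before, $DF$ denotes the Duhamel integral of $F$. We say that $u$ \emph{scatters} if $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$. A pair $(q,r)$ is \emph{admissible} if $\frac2q+\frac nr=\frac n2$, $q,r\geq2$ and $(q,r,n)\neq(2,\infty,2)$.

\subsection{Time-dependent potentials}

\begin{thm}\label{wp}
Let $w$ be as in Theorem \ref{thm1}, \ref{thm2} or \ref{thm3}, with $\|w\|\leq1$. There is $\epsilon_0=\epsilon_0(n,p,c_0)>0$ such that the following holds for every measurable complex $V$ with $|V|\leq\epsilon_0w$.

For $f\in L^2$ and $F\in L^2(w^{-1})$, the Duhamel formulation of \eqref{eq} has a unique solution $u\in L^2(w)$. It belongs to $C(\R;L^2)$, it scatters, and
\begin{equation}\label{str}
\|u\|_{L^2(w)}+\|u\|_{L^q_tL^r_x}\lesssim\|f\|_{L^2}+\|F\|_{L^2(w^{-1})}
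\end{equation}
for all admissible $(q,r)$ with $q>2$. In the setting of Theorem \ref{thm1}, $q=2$ is allowed as well. If $V$ is real and $F=0$, then $\|u(t)\|_{L^2}$ is constant.
\end{thm}

\begin{proof}
The equation is $u=e^{it\Delta}f-iD(Vu+F)$. Since $\|Vu\|_{L^2(w^{-1})}\leq\epsilon_0\|u\|_{L^2(w)}$, \eqref{H} and \eqref{I} show that the right side defines a contraction on $L^2(w)$ when $\epsilon_0$ is small. This gives existence, uniqueness and the bound in $L^2(w)$.

Put $G=Vu+F\in L^2(w^{-1})$. Continuity and scattering follow from \eqref{dual}. Composing \eqref{dual} with the homogeneous Strichartz estimate and using the Christ--Kiselev lemma \cite{CK} gives \eqref{str} for $q>2$.

In the setting of Theorem \ref{thm1}, let $w'\geq0$ have norm $1$ in $L^\infty_tL^{n/2}_x$. Then $\|w+w'\|_{\FF}\lesssim1$, so
$$\|DG\|_{L^2(w')}\leq\|DG\|_{L^2(w+w')}\lesssim\|G\|_{L^2((w+w')^{-1})}\leq\|G\|_{L^2(w^{-1})}.$$
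Taking the supremum over $w'$ bounds $DG$ in $L^2_tL_x^{2n/(n-2)}$.

Finally, the identity
$$\|u(t)\|_{L^2}^2=\|f\|_{L^2}^2+2\operatorname{Im}\int_0^t\!\!\int G\bar u\,dxds$$
holds for $u=e^{it\Delta}f-iDG$ when $G\in L^1_tL^2_x$. It extends to $G\in L^2(w^{-1})$ by applying it to $\chi_{S_\nu}G$ and using \eqref{I} and \eqref{dual}. The last term vanishes if $G=Vu$ with $V$ real.
\end{proof}

\subsection{The Hartree equation}

Let $X$ be the Banach space of all $u\in C(\R;L^2)$ for which
$$\|u\|_X=\|u\|_{L^\infty_tL^2_x}+\sup\big\{\|u\|_{L^2(w)}:\|w\|_{\FF}\leq1\big\}<\infty.$$

\begin{thm}
Let $n\geq3$, $\frac{n-1}2+\frac1n<p\leq\frac n2$ and $W\in\FP$. If $\|W\|_{\FP}\|f\|_{L^2}^2$ is sufficiently small, then \eqref{har} has a global solution, unique in a ball of $X$ of radius $C\|f\|_{L^2}$. This solution scatters.
\end{thm}

\begin{proof}
For $u_1,u_2,u_3\in X$ put
$$G=(W*(u_1\overline{u_2}))u_3,\qquad\kappa=\|W\|_{\FP}\|u_1\|_X\|u_2\|_X.$$
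We may assume $\kappa>0$. By Minkowski's inequality, the weight $w_0=\kappa^{-1}|W|*|u_1u_2|$ has norm at most $1$ in $\FF$. Hence
$$\|G\|_{L^2(w_0^{-1})}\leq\kappa\|u_3\|_{L^2(w_0)}\leq\kappa\|u_3\|_X.$$
For any $w$ of norm at most $1$, we apply Theorem \ref{thm1} and \eqref{dual} to $w+w_0$. This gives
$$\|DG\|_X\lesssim\|W\|_{\FP}\|u_1\|_X\|u_2\|_X\|u_3\|_X.$$
Also $\|e^{it\Delta}f\|_X\lesssim\|f\|_{L^2}$. The contraction principle gives the solution, and \eqref{dual} shows that it scatters.
\end{proof}

\section{Appendix}\label{sec6}

\subsection{Proof of Proposition \ref{neg}}

We use the lattice solutions of Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{B1}. Let $c>0$ be a small constant, let $L$ be large, and let $R=L^{2+\eta}$ with $\eta>0$ small. Take a nonzero smooth $\varphi\geq0$ supported in $B(0,c)$, and put
$$\widehat f(\xi)=\sum_{j\in\Z^n,\ |j|\leq L}\varphi\big(R(\xi-j/L)\big).$$
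Let $E$ be the set of $(x,t)$ with $x$ within $c$ of $2\pi L\Z^n\cap B(0,R)$ and $t$ within $c$ of $2\pi L^2\Z\cap[-R,R]$.

For $(x,t)\in E$ and $\xi\in\operatorname{supp}\widehat f$, the phase $x\cdot\xi-t|\xi|^2$ lies in $2\pi\Z+O(c)$. Thus $|e^{it\Delta}f|\sim(L/R)^n$ on $E$. Since $\|f\|_{L^2}^2\sim(L/R)^n$ and $|E|\sim(R/L)^nR/L^2$, we find
$$\|e^{it\Delta}f\|_{L^2(\chi_E)}^2\sim L^\eta\|f\|_{L^2}^2.$$
The weight $\chi_E$ is thick with $c_0=c$. It remains to see that its norm is bounded independently of $L$.

Both (i) and (ii) assume that $\beta>n/2$, with $\beta$ as in Cases A and B respectively. We must show that a slice of $E$ meets a ball of radius $r$ (Case A), or that $E$ meets a slanted cylinder of radius $r$ (Case B), in measure $O(r^\beta)$.

For $r\leq L$ this measure is $O(\min\{r^d,1\})$, which suffices. For $r\geq L$ it is
$$O\big(L^\eta(\min\{r,R\}/L)^n\big).$$
It is enough to compare this with $r^\beta$ at $r=L$ and at $r=R$. The required inequalities are $\eta\leq\beta$ and $\eta+(1+\eta)n\leq(2+\eta)\beta$, and both hold for small $\eta$. This proves (i) and (ii).

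For (iii), let $\Omega$ be the $c$-neighborhood of $L\Z^n\cap B(0,L^2)$, and take $W=\chi_\Omega$ and $t=L^2/4\pi$. The kernel of $e^{it\Delta}$ is
$$(4\pi it)^{-n/2}e^{i|x|^2/4t}\,e^{-2\pi ix\cdot y/L^2}\,e^{i|y|^2/4t}.$$
The middle factor is $1+O(c)$ for $x,y\in\Omega$. Hence
$$\|W^{1/2}e^{it\Delta}W^{1/2}\|_{L^2\to L^2}\gtrsim t^{-n/2}|\Omega|\sim1.$$
On the other hand, $\|W\|_{\FP}\lesssim\max\{1,L^{4-n/p}\}$. For $p<n/2$ it follows that $t^{-1}\|W\|_{\FP}\to0$ as $L\to\infty$. \qed

\subsection{Further remarks}

We close with two more examples.

Let $n\geq3$, and let $\Sigma_t\subset\R^n$ be closed sets depending measurably on $t$. Suppose that, for all $0<\rho<r$, the part of $\Sigma_t$ in any ball of radius $r$ can be covered by $C(r/\rho)^\alpha$ balls of radius $\rho$, with $C$ independent of $t$. Then $w=\operatorname{dist}(x,\Sigma_t)^{-2}$ is thick and lies in $\FF$ whenever $2p<n-\alpha$. So Theorems \ref{thm3}(i) and \ref{wp} apply to a constant multiple of $w$ if $\alpha<\frac n2-1$. In dimensions $n\geq5$, this allows a small inverse-square singularity along an Ahlfors regular curve that moves and deforms arbitrarily.

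For an example of Theorem \ref{thm2}, let $w$ be the characteristic function of the union of the sets
$$B(2^ie_1,1)\times[2^j,2^j+1],\qquad i,j\geq1.$$
This union meets any slanted cylinder of radius $r\geq1$ in measure $O(\log^2(2+r))$. Hence $w\in\GG$ for every $p<\frac{n+2}2$, although $w$ lies in none of the spaces $L^q_tL^r_x$ with $\frac2q+\frac nr=2$.

\end{document}
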